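# Logarithmically slow decay of the conductance of a Cantor stub waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the transmission coefficient $T_l$ of a Cantor array of $N=3^l$ stubs decays inside a pass band of the majority stubs. At almost every wave-vector the decay is a stretched exponential, $\ln T_l\simeq-\gamma N^{\ln2/\ln3}$ with $\gamma>0$, so the known power-law states form a set of measure zero. The transmission integrated over an energy window nevertheless decays only as $(\ln N)^{-1/2}$. We prove this law with its exact prefactor and show that the current is carried by rare, almost perfectly transparent states. The reason is that the logarithm of the reflection coefficient performs an unbiased random walk from one generation to the next, with total reflection as an absorbing wall.

## I. INTRODUCTION

A quantum wire with side stubs is one of the simplest conductors whose transport is controlled by geometry alone. Sengupta, Chakrabarti and Chattopadhyay [1] arranged two kinds of stubs in a triadic Cantor sequence. Besides resonant states, they found "atypical" states at special wave-vectors, for which the transmission falls as the power law $T_l\sim4^{-l}$.

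Esaki, Sato and Kohmoto [2] studied the same recursion for dielectric layers. At a countable set of wave numbers they reduced it to the logistic map, obtaining either chaotic transmission or a decay as fast as $\exp(-\mathrm{const}\cdot2^l)$. At other wave numbers their numerical results suggested a flow to $T=0$ or $T=1$. They also wrote a weak reflection as a product of cosines, and related product formulas appear in Ref. [3]. For tight-binding chains of this type, Eichinger and Gohlke [4] proved that the almost sure spectrum is singular although it contains an interval. Bruneau, Jakšić, Last and Pillet [5] proved that the energy-integrated Landauer current of a chain tends to zero exactly when the window contains no absolutely continuous spectrum. These results give neither the decay law at a generic energy nor a rate for the integrated current, which is the quantity measured at finite bias.

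Here we obtain both. For a window $J$ of Bloch wave-vectors we prove that

$$\ln T_l(k)=-\gamma(k)2^l+O(\ln l)\quad\text{with }\gamma(k)>0\text{ for almost every }k,$$

$$\int_JT_l\,dk\sim\sqrt{\frac{24}{\pi^3}}\;\frac{\mu(J)}{\sqrt l}.$$

The number $\mu(J)>0$ is the limit of $-\frac12\int_J\ln(1-T_l)\,dk$, which converges exponentially fast in $l$.

Several ingredients are borrowed. Logarithms of scattering amplitudes are additive under phase averaging in random wires [6]; here the average over energy has to replace the random phases. We also use Wigner's causality bound [7] and the approximation of lacunary sums by martingales on intervals [8]. The exponent $1/2$ is the classical survival exponent of a random walk [9].

Section II sets up the model and the method. Section III treats typical wave-vectors, and Sec. IV treats the rare transparent states and the integrated transmission. Section V concludes.

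## II. THE MODEL AND THE METHOD

### A. Scattering amplitudes

The arrays are $\mathcal C_0=A$ and $\mathcal C_{l+1}=\mathcal C_lB^{3^l}\mathcal C_l$. The stubs have unit spacing and lengths $L_A\ne L_B$, and the wave-function vanishes at their tips. On the backbone $\psi''+q^2\psi=0$, and $\psi'$ jumps by $q\cot(qL)\psi$ at a stub of length $L$. A cell consists of a stub with half a segment on each side. Its transfer matrix has trace $x=2\cos q+\sin q\cot qL$.

A *window* is a compact interval of $q>0$ on which $|x_B|<2$ and $\sin qL_A\sin qL_B\neq0$. There the $B$ cell acts on $(\psi,\psi')$ by

$$\begin{pmatrix}\cos k&Y^{-1}\sin k\\-Y\sin k&\cos k\end{pmatrix},\qquad Y>0 .$$

The Bloch phase $k$ is analytic with $dk/dq>0$. We use it as the variable and call the window $J$. The constants $c,C>0$ may depend on $J$, $L_A$ and $L_B$.

We clamp $\mathcal C_l$ between periodic leads of $B$ cells; other leads are treated in Sec. IV E. Let $r_l,t_l$ be the reflection and transmission amplitudes, and put $R_l=|r_l|^2$ and $T_l=|t_l|^2>0$. By mirror symmetry, $r_l\pm t_l$ have modulus one.

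Take the even or odd solution, and write $\psi=\varrho\cos\vartheta$, $\psi'=-Y\varrho\sin\vartheta$ at the right end. Then $r_l\pm t_l=e^{2i\vartheta}$. The quantity $\psi'\partial_q\psi-\psi\partial_q\psi'$ is nonnegative at the centre. It has derivative $2q\psi^2$ along the backbone, and it jumps upward at each stub because $q\cot qL$ decreases with $q$. Hence

$$Y\partial_q\vartheta+\partial_qY\,\sin\vartheta\cos\vartheta\ge0 .$$

The phase derivatives of $r_l\pm t_l$ are thus bounded below, uniformly in $l$. From now on we multiply $r_l$ and $t_l$ by $e^{i\kappa k}$, with a constant $\kappa>0$ so large that *both phases have positive derivative for every $l$*.

With $z_l=e^{i(3^l-\kappa)k}$, the sum over multiple reflections gives

$$t_{l+1}=\frac{t_l^2z_l}{1-r_l^2z_l^2},\qquad r_{l+1}=r_l\frac{1+\zeta_l}{1-r_l^2z_l^2},\qquad \zeta_l=(t_l^2-r_l^2)z_l^2 .\tag{1}$$

For real $k$ the ratio $r_l/t_l$ is imaginary. Therefore $\zeta_l=z_l^2t_l/\bar t_l$ has modulus one, and $r_l^2z_l^2=-R_l\zeta_l$. For $X_l=-\ln|r_l|\geq0$ and $G_l=-\ln|t_l|\geq0$ we obtain

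$$X_{l+1}=X_l+\xi_l,\qquad G_{l+1}=2G_l+\eta_l,\tag{2}$$

where $\eta_l=\ln|1+R_l\zeta_l|$ and $\xi_l=\eta_l-\ln|1+\zeta_l|$. Since $\frac12|1+\zeta_l|\le|1+R_l\zeta_l|\le2$,

$$\xi_l\ge-\ln2,\qquad|\xi_l|,|\eta_l|\le\Lambda_l:=\ln\frac4{|1+\zeta_l|}.\tag{3}$$

The amplitude $r_0$ vanishes only where $x_A=x_B$. The factor $1+\zeta_l$ vanishes only where the transfer matrix of $\mathcal C_lB^{3^l}$ has zero trace, and such a trace is strictly monotone inside a band. So each $X_l$ has only finitely many logarithmic singularities in $J$.

For $\omega_l=\zeta_le^{-4i3^lk}$, Eq. (1) gives

$$\omega_{l+1}=\omega_l^2\,\frac{1+R_l\bar\zeta_l}{1+R_l\zeta_l}.\tag{4}$$

Fix $l_0$ with $3^{l_0}\ge2\kappa$. For $l\ge l_0$, let $V_l(I)$ be the increase of the phase of $\zeta_l$ across an interval $I$. This phase is the sum of the increasing phases of $t_l+r_l$, $t_l-r_l$ and $z_l^2$. Hence $V_l(I)$ bounds the oscillation of $\zeta_l$, $R_l$ and $T_l$ on $I$. Equation (4) gives $V_{l+1}\le2V_l+4\cdot3^l|I|+2\pi$, so

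$$V_j(I)\le2^{j-n}\big(V_n(I)+2\pi\big)+4\cdot3^j|I|\qquad(j\ge n\ge l_0).\tag{5}$$

In particular $V_j(J)\le C3^j$.

### B. Complex wave-vectors

By the Cauchy–Riemann equations, $|r_{l_0}\pm t_{l_0}|\le1$ in a thin rectangle $\Omega$ of points $k+iy$, $0\le y\le y_0$, whose base is slightly larger than $J$. We take $\Omega$ so thin that $t_{l_0}$ has no zeros in it.

The scattering matrix of $\mathcal C_{l_0}$ is then a contraction in $\Omega$. A series connection of contractions is a contraction, because the internal fluxes cancel in the flux balance. Thus, for all $l\ge l_0$, the amplitudes are analytic in $\Omega$ and

$$|\zeta_l|,\ |r_l^2z_l^2|\le e^{-3^ly}.\tag{6}$$

Now let every gap of length at least $3^{l_0}$ transmit with amplitude $1$ to the right and $z_j^2$ to the left, instead of $z_j$ both ways. The gap is still a contraction, and no reflection amplitude changes. The rightward transmission amplitude becomes $\tau_l$, equal to $t_l$ divided by all the gap factors. It is analytic and has no zeros in $\Omega$, and $|\tau_l|\le1$. Collecting the gap factors gives, for real $k$,

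$$\tau_l^2=T_l\,\omega_l\,e^{i\kappa'2^lk},\qquad\kappa'=2^{1-l_0}(3^{l_0}+\kappa).\tag{7}$$

### C. A conserved average

Let $\mathbb P$ and $\mathbb E$ refer to the uniform distribution on $J$. Divide $J$ into $3^n$ equal intervals, called *$n$-atoms*. We write $\mathbb P_n,\mathbb E_n$ for conditioning on this partition, and $\mathbb P_I,\mathbb E_I,\|\cdot\|_{p,I}$ for averages over one atom $I$.

**Lemma 1.** *Let $j\ge l_0$. For every interval $I\subset J$,*
$$\Big|\int_I\xi_j\,dk\Big|+\Big|\int_I\eta_j\,dk\Big|\le C3^{-j}.$$
*For $n\le j$, one has $\mathbb P_n(\Lambda_j>u)\le Ce^{-u/2}$.*

*Proof.* Shift the contour to the top of $\Omega$. By (6), the integrals over $I$ of $\zeta_j^\nu$ and $(R_j\zeta_j)^\nu$ are at most $C/(\nu3^j)$ in modulus for $\nu\ge1$. Summing the series of the logarithm proves the first claim.

The same bound shows that the Poisson kernel $1+2\,\mathrm{Re}\sum_{\nu\ge1}(1-\epsilon)^\nu(-\zeta_j)^\nu$ has mean at most $C\ln(1/\epsilon)$ on an $n$-atom, for $\epsilon\le\frac12$. This kernel is positive, and it exceeds $c/\epsilon$ where $|1+\zeta_j|\le\epsilon$. So that set has conditional probability at most $C\epsilon^{1/2}$. ∎

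By (2) and Lemma 1, the measures $X_l\,dk$ converge to a non-atomic measure $\mu\ge0$, and

$$\Big|\mu(I)-\int_IX_l\,dk\Big|\le C3^{-l}\tag{8}$$

for every interval $I$. Define $M_n=\mu(I)/|I|$ on each $n$-atom $I$. This is an exact nonnegative martingale, and

$$|M_n-\mathbb E_nX_l|\le C3^{n-l}\qquad(l\ge n,\ l\geq l_0).\tag{9}$$

We also have $\mu(J)>0$. Indeed, $V_l(J)\ge3^l|J|$, so $\zeta_l=-1$ at some $k_0\in J$ for a suitable $l$. Then $|r_{l+1}(k)|\le C_l|k-k_0|$. On the $n$-atom containing $k_0$, Eqs. (3) and (9) give $M_n\ge n\ln3-n\ln2-C_l'$, which is positive for large $n$.

## III. TRANSMISSION COEFFICIENT AT A TYPICAL WAVE-VECTOR

Any reflection that is present at one generation has a definite chance of being amplified without limit.

**Lemma 2.** *There are $c,C_1>0$ with the following property. Let $I$ be an $n$-atom, $n\ge l_0$, and let $j\ge n+2M_n+C_1$. With $\theta=c\,2^{j-n}e^{-4M_n}$,*
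$$\mathbb E_IG_j\ge\theta,\qquad\mathbb P_I(G_j\ge\theta/2)\ge ce^{-4M_n}.$$

*Proof.* Put $v=\lfloor n+2M_n+C_1\rfloor$. By (2) and the inequality $G_v\ge R_v/2$,
$$2^{v-j}G_j\ge Z:=\tfrac12R_v+\sum_{u=v}^{j-1}2^{v-u-1}\eta_u .$$
Jensen's inequality and (9) give $\mathbb E_IR_v\ge\exp(-2\mathbb E_IX_v)\ge ce^{-2M_n}$. By Lemma 1 the sum has mean $O(3^{n-v})$, and $\|Z\|_{2,I}\le C$. For $C_1$ large we therefore have $\mathbb E_IZ\ge ce^{-2M_n}$.

The Cauchy–Schwarz inequality gives $\mathbb P_I(Z\ge\frac12\mathbb E_IZ)\ge(\mathbb E_IZ)^2/(4\mathbb E_IZ^2)$. Finally, $2^{j-v}\ge c\,2^{j-n}e^{-2M_n}$. ∎

**Theorem 1.** *For almost every $k\in J$ there is $\gamma(k)\in(0,\infty)$ such that*
$$\ln T_l(k)=-\gamma(k)2^l+O(\ln l).$$

*Proof.* By Lemma 1 and the Borel–Cantelli lemma, $\Lambda_j\le4\ln j$ for all large $j$, almost everywhere. So (2) shows that $\gamma=\lim2^{1-l}G_l$ exists and that $2G_l=\gamma2^l+O(\ln l)$.

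Letting $j\to\infty$ in Lemma 2 gives $\mathbb P_n(\gamma>0)\ge ce^{-4M_n}$. The nonnegative martingale $M_n$ has a finite limit almost everywhere, so the right side stays away from zero. By Lévy's zero–one law [10], the left side tends to the indicator of $\{\gamma>0\}$. Hence $\gamma>0$ almost everywhere. ∎

The resonant states and the power-law states of Ref. [1] therefore lie in a set of measure zero.

## IV. RARE TRANSPARENT STATES AND ANOMALOUS TRANSPORT

Although $X_l\to0$ almost everywhere, its integral tends to $\mu(J)>0$. Thus $X_l$ must be large, and the array transparent, on a small set. The next theorem measures this set.

**Theorem 2.** *For every window $J$, as $l\to\infty$,*
$$\int_JT_l\,dk\sim\sqrt{\frac{24}{\pi^3}}\;\frac{\mu(J)}{\sqrt l}.\tag{10}$$
*Moreover, there are sets $\mathcal A_l\subset J$ with $\int_J|T_l-\mathbf 1_{\mathcal A_l}|\,dk=o(l^{-1/2})$.*

We show that $M_n$ has variance $\sigma^2=\pi^2/12$ per generation when it is large, and that it spends little time at small values. A Laplace transform then gives (10).

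### A. Fluctuations

**Lemma 3.** *Let $I$ be an $n$-atom, let $j\ge\max(n,l_0)$, and suppose $V_j(I)\le C3^{j-n}$. Then, for $p<\infty$ and $u\ge0$,*
$$\|\xi_j-\mathbb E_{j+u}\xi_j\|_{p,I}\le C_pe^{-c_pu},\qquad|\mathbb E_I\,\xi_j\xi_{j+u}|\le Ce^{-cu}.$$

*Proof.* Choose $k$ uniformly in $I$, and $k'$ uniformly in the $(j+u)$-atom $I'$ containing $k$. Since $V_j$ is additive, $V_j(I')$ has mean at most $C3^{-u}$. Outside an event of probability $C3^{-u/8}$, we have $V_j(I')\le3^{-u/2}$ and, by Lemma 1, $|1+\zeta_j|\ge3^{-u/4}$ at both points. Then $|\xi_j(k)-\xi_j(k')|\le C3^{-u/4}$. On the exceptional event we use (3), Lemma 1 and the Cauchy–Schwarz inequality. This proves the first bound.

For the second, replace $\xi_j$ by $\mathbb E_w\xi_j$ with $w=j+\lfloor u/2\rfloor$, and use $|\mathbb E_w\xi_{j+u}|\le C3^{-u/2}$ from Lemma 1. ∎

The lemma applies to $I=J$. Also $\|X_{l_0}-\mathbb E_uX_{l_0}\|_p\le C_pe^{-c_pu}$, because $X_{l_0}$ has only logarithmic singularities. Summing over $j$ and using (9), we get for $n\geq l_0$

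$$\|X_n-\mathbb E_{n+u}X_n\|_p\le C_pe^{-c_pu},\qquad\|X_n-M_n\|_p\le C_p.\tag{11}$$

The increments of $M_n$ are therefore bounded in every $L^p$. Burkholder's inequality [10] gives

$$\|M_{n+u}-M_n\|_p\le C_p\sqrt u .\tag{12}$$

Introduce a large parameter $Q$ and the scales

$$m=\lfloor Q^{0.01}\rfloor,\qquad K=Q^{0.3},\qquad W=\lfloor Q^{0.55}\rfloor .$$

A quantity, or the probability of an event, is *negligible* if it is smaller than every power of $1/Q$, uniformly for $n\le Q^2$. By Markov's inequality, the $n$-atoms on which a negligible event has conditional probability above $1/Q$ again form a negligible event.

Call an $n$-atom $I$, $n\ge l_0$, *regular* if
$$V_n(I)\le(3/2)^m\quad\text{and}\quad\|X_{n+m}-\mathbb E_{n+2m}X_{n+m}\|_{4,I}\le1 .$$
The irregular atoms are negligible, by $V_n(J)\le C3^n$ and (11). On a regular atom, (5) gives $V_j(I)\le C3^{j-n}$ for $j\ge n+m$, so Lemma 3 applies to these $j$. Summing its first bound, we obtain

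$$\|X_j-M_j\|_{4,I}\le C\qquad(j\ge n+2m).\tag{13}$$

### B. The transparent regime

**Lemma 4.** *Consider a sequence of regular $n$-atoms $I$ with $Q\to\infty$, and indices $j\ge n+3m$. Suppose that $R_{j+u}\to0$ in $\mathbb P_I$-probability for each fixed integer $u$.*

*(a) Along a subsequence, the variables $\xi_{j+u}$, $u\ge0$, converge jointly, in law and in moments, to*
$$-\ln|1+\alpha^{2^u}\beta^{3^u}| .$$
*Here $\alpha$ and $\beta$ are independent and of modulus one, and $\beta$ is uniform on the circle.*

*(b) If also $M_n\le Q^{0.52}$, $n\ge2W$ and $Q^{0.53}\le j-n\le W$, then $\alpha$ is uniform.*

*Proof.* (a) Put $\beta_j=e^{4i3^jk}$. By (4), $\zeta_{j+u}=\omega_j^{2^u}\beta_j^{3^u}+o(1)$ in probability.

Fix $w>v>0$. Again by (4), $\omega_j=\omega_{j-w}^{2^w}+o(1)$ in probability. The oscillation of $\omega_{j-w}^{2^w}$ on a $(j-v)$-atom has mean at most $C2^w3^{v-w}$ over $I$. Since $w$ is arbitrary, $\omega_j$ is asymptotically constant on these atoms.

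On each such atom, a nonzero power of $\beta_j$ has mean $O(3^{-v})$. Since $v$ is arbitrary, $\mathbb E_I\,\omega_j^{\nu'}\beta_j^\nu\to0$ for all integers $\nu'$ and $\nu\ne0$. So any limit $(\alpha,\beta)$ in law of $(\omega_j,\beta_j)$ has the stated form. The moments converge by (3) and Lemma 1.

(b) Lemma 2 gives $\mathbb E_IG_j\to\infty$. The function $-\ln|\tau_j|$ is harmonic and nonnegative in $\Omega$, with boundary values $G_j$. Apply Poisson's formula in the rectangle of height $|I|$ over the threefold enlargement of $I$. For fixed $0<\delta<\frac12$ it gives
$$-\ln|\tau_j(k+i\delta|I|)|\ge c_\delta\,\mathbb E_IG_j\to\infty\qquad(k\in I).$$
Shifting the contour to this height shows that $\limsup|\mathbb E_I\tau_j^{2\nu}|\le2\delta$ for $\nu\ge1$. As $\delta$ is arbitrary, $\mathbb E_I\tau_j^{2\nu}\to0$.

In (7), $T_j\to1$ in probability. The exponential there is asymptotically constant on $I$, because $2^j3^{-n}\le(2^{3/2}/3)^n\to0$. Hence $\mathbb E_I\omega_j^\nu\to0$. ∎

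**Lemma 5.** *Outside a negligible set of $n$-atoms, $K\le M_n\le Q^{0.52}$ implies*
$$\mathbb E_n(M_{n+W}-M_n)^2=\sigma^2W\,(1+o(1)),$$
*uniformly, with $\sigma^2=\pi^2/12$.*

*Proof.* Note that $\sqrt W\le Q^{0.275}\ll K$. By (12), the event $M_n\ge K$ is negligible for $n<2W$, so let $n\ge2W$. By (11) and (12), we may restrict to regular atoms $I$ with two further properties:

- $\|X_j-M_j\|_{2,I}\le m$ for $j=n$ and $j=n+W$;
- with conditional probability at least $1-1/Q$, $X_j\ge K/2$ for all $n\le j\le n+2W$.

Up to an error $O(m)$ in $L^2(I)$, the increment $M_{n+W}-M_n$ is then the sum of the $\xi_j$ over $n+3m\le j<n+W$. Their correlations decay exponentially by Lemma 3. The terms with $j<n+Q^{0.53}$ therefore contribute $o(W)$ to the second moment.

For the other terms Lemma 4(b) applies. For $u\ge1$ the pair $(\alpha\beta,\alpha^{2^u}\beta^{3^u})$ is uniform on the torus, since $3^u\ne2^u$. The function $\ln|1+e^{i\phi}|$ has mean zero and mean square $\sum_{\nu\ge1}1/(2\nu^2)=\pi^2/12$. Thus $\mathbb E_I\xi_j\xi_{j+u}\to\sigma^2\delta_{u0}$ for each fixed $u$. The convergence is uniform in $I$ and $j$, because every subsequence has the same limit. Summation gives the claim. ∎

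### C. Time spent near the wall

Let $\Theta(x)=1-e^{-2x}$, so that $T_l=\Theta(X_l)$.

**Lemma 6.**
$$\sum_{n\le Q^2}\mathbb E[\Theta(M_n);M_n\le K]\le CQ^{0.46},\qquad\sum_{n\le Q^2}\mathbb E[(M_{n+W}-M_n)^2;M_n\le K]\le CWQ^{0.45}.$$

*Proof.* We first show that the martingale does not stall. For $n\ge l_0$ and outside a negligible set of $n$-atoms, $M_n\ge Q^{-3}$ implies

$$\mathbb P_n\Big(\max_{n\le j\le n+4m}|M_j-M_n|\ge\tfrac12\min(M_n,1)\Big)\ge c.\tag{14}$$

*Large $M_n$.* We claim that (14) holds on all regular atoms with $M_n\ge K_0$, for some constant $K_0$ and all large $Q$. Otherwise there is a sequence of regular atoms with $Q\to\infty$ and $M_n\to\infty$ on which this probability tends to zero.

By (13), Lemma 4(a) applies with $j=n+3m$. For fixed $d$, the difference $X_{j+d}-X_j$ converges in law to
$$S_d=-\sum_{u=0}^{d-1}\ln|1+\alpha^{2^u}\beta^{3^u}| .$$
With probability tending to one, $|M_{j+d}-M_j|\le1$. So (13) and Fatou's lemma give $\mathbb ES_d^2\le C$, independently of $d$.

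On the other hand, fix $\alpha$. For $0\le v<d$, the Fourier coefficients of $S_d$ at $\beta^{\pm3^v}$ have modulus at least $\frac12(1-\frac13-\frac19-\cdots)=\frac14$. Hence $\mathbb ES_d^2\ge d/8$, a contradiction.

*Bounded $M_n$.* Let $M_n\le K_0$. Let $\mathcal E$ be the union of the $(n+2m)$-atoms that contain a point with $G_{n+m}\ge m$. Lemma 2 gives $\mathbb P_n(\mathcal E)\ge c$.

Outside a negligible event, $V_{n+m}\le3^{-m/2}$ on the $(n+2m)$-atom containing $k$, and $\Lambda_j\le m/10$ for $n+m\le j\le n+3m$. On the remaining part of $\mathcal E$ we have $T_{n+m}\le e^{-2m}+3^{-m/2}$, and so $G_{n+m}\ge m/5$. By (2), $G_j$ does not decrease up to $j=n+3m$. Thus $X_{n+3m}\le e^{-2m/5}$ there.

Since $\|X_{n+3m}\|_2\le CQ^2$, the quantity $\mathbb E[X_{n+3m};\mathcal E]$ is negligible. By (9), so is $\mathbb E[M_{n+2m};\mathcal E]$. Outside a negligible set of atoms we conclude that $\mathbb P_n(M_{n+2m}\le\frac12Q^{-3})\ge c$. This completes the proof of (14).

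*Summation.* For a bounded stopping time $n'\ge n$, the martingale property gives

$$\sqrt{M_n}-\mathbb E_n\sqrt{M_{n'}}=\frac{\mathbb E_n\big(\sqrt{M_{n'}}-\sqrt{M_n}\big)^2}{2\sqrt{M_n}}.\tag{15}$$

Stop when the deviation in (14) first occurs, and at $n+4m$ at the latest. Since $\sqrt{M_n}$ is a supermartingale, (14) and (15) give
$$\sqrt{M_n}-\mathbb E_n\sqrt{M_{n+4m}}\ge c\min(M_n^{1/2},M_n^{-3/2})\ge cK^{-3/2}\Theta(M_n)$$
for $Q^{-3}\le M_n\le K$, outside a negligible set. After averaging, the left side sums over $n$ to at most $4m\sqrt{M_0}$. The discarded cases contribute $O(1)$ to the first sum. This proves the first bound.

For the second bound, take $n'=n+W$. By (12), $|M_{n+W}-M_n|\le K$ outside a negligible event. When this holds and $M_n\le K$, the integrand on the right of (15) is at least $cK^{-3/2}(M_{n+W}-M_n)^2$. The averaged left side sums to at most $W\sqrt{M_0}$. ∎

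### D. Proof of Theorem 2

Put $s=Q^{-1/2}$ and $\lambda=\sigma^2s^2/2$, and define
$$a_n=\mathbb E\,\Theta(M_n),\qquad F_n=\mathbb E(1-e^{-sM_n}).$$
The sequence $a_n$ is nonincreasing because $\Theta$ is concave. Since $sK\to0$, Taylor's formula and (12) give, up to a negligible term,
$$F_n-F_{n+W}=\tfrac12s^2(1+o(1))\,\mathbb E\big[e^{-sM_n}(M_{n+W}-M_n)^2\big].$$

The range $M_n>Q^{0.52}$ is negligible because of the exponential. We use Lemma 5 for $K\le M_n\le Q^{0.52}$ and Lemma 6 for $M_n<K$. The result is
$$F_n-F_{n+W}=\lambda W(1+o(1))\,\mathbb E[e^{-sM_n}\Theta(M_n)]+\varepsilon_n,$$
where $\sum_{n\le Q^2}|\varepsilon_n|\le Cs^2WQ^{0.46}=o(sW)$.

For $x\ge0$ we have $1-e^{-sx}+e^{-sx}\Theta(x)=\Theta(x)(1+O(s))$, uniformly. Also $\lambda W\to0$. Hence
$$e^{\lambda W}F_n-F_{n+W}=\lambda W(1+o(1))\,a_n+\varepsilon_n .$$

Multiply by $e^{-\lambda n}$ and sum over $n\ge0$; the terms with $n>Q^2$ are negligible. The left side telescopes to $e^{\lambda W}\sum_{n<W}e^{-\lambda n}F_n$. For $n<W$ we have $M_n\le K$ outside a negligible event, so $F_n=sM_0(1+o(1))$. Therefore
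$$\sum_{n\ge0}e^{-\lambda n}a_n\sim\frac{sM_0}{\lambda}=\frac{M_0}{\sigma}\sqrt{\frac2\lambda}\qquad(\lambda\to0).$$

Karamata's Tauberian theorem for monotone sequences [9] states that $\sum e^{-\lambda n}a_n\sim b\sqrt{\pi/\lambda}$ implies $a_n\sim b/\sqrt n$. Thus

$$a_n\sim M_0\sqrt{\frac2{\pi\sigma^2n}}=M_0\sqrt{\frac{24}{\pi^3n}}.\tag{16}$$

It remains to pass from $a_n$ to $T_l$. Take $Q=l$ and $n=l-m$. Jensen's inequality and (9) give the upper bound
$$\mathbb E\,T_l\le a_n+C3^{-m}.$$

For the lower bound, let $\mathcal A_l=\{M_n\ge2m\}$, $f(x)=\min(x/K,1)$ and $w=\lfloor l^{0.99}\rfloor$. By concavity, $\mathbb Ef(M_j)$ is nonincreasing in $j$. So Lemma 6 gives
$$\mathbb Ef(M_n)\ge\frac1w\sum_{j=n}^{n+w-1}\mathbb P(M_j>K)\ge a_{n+w}-Cl^{-0.53}.$$
Also $f(M_n)\le\mathbf 1_{\mathcal A_l}+C(m/K)\Theta(M_n)$. With (16), this yields $\mathbb P(\mathcal A_l)\ge a_l(1-o(1))$.

By (11) and (12), $X_l\ge m$ on $\mathcal A_l$ outside a negligible event, so $T_l\ge1-e^{-2m}$ there. Comparison with the upper bound shows that $\mathbb E\,T_l\sim\mathbb P(\mathcal A_l)\sim a_l$ and $\mathbb E|T_l-\mathbf 1_{\mathcal A_l}|=o(l^{-1/2})$. Since $M_0=\mu(J)/|J|$, the theorem follows. ∎

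### E. Other leads and shot noise

Every subinterval of a window is a window. So $\sqrt l\,T_l\,dk$ converges weakly to $\sqrt{24/\pi^3}\,\mu$, and (10) extends to any continuous energy weight. Moreover $T_l(1-T_l)\le|T_l-\mathbf 1_{\mathcal A_l}|$. With matched leads, the Fano factor $\int_J T_l(1-T_l)\,dk/\int_J T_l\,dk$ therefore tends to zero.

Now attach two identical leads of another kind, each joined to the $B$ lattice with a continuous contact transmission $T_c(k)>0$. For a bare wire, $T_c=4qY/(q+Y)^2$. The new transmission $T_l'$ is within constant factors of $T_l$, because the transfer matrix is only conjugated by a bounded matrix. Theorem 1 is thus unchanged, and the complement of $\mathcal A_l$ contributes $o(l^{-1/2})$ to the integral.

On $\mathcal A_l$, outside a negligible event, $r_l$ tends to zero and
$$T_l'=\frac{T_c^2}{|1-\rho\,t_l^2|^2}+o(1),$$
where $\rho(k)$ is continuous and $|\rho|=1-T_c$. Equation (1) and $|t_{l-1}|^2\le1-|r_{l-1}|^2$ give $|t_l|\le|z_{l-1}|$ in $\Omega$. The contour argument of Lemma 1 then shows that each positive power of $t_l^2$ has mean $O(3^{-m})$ on the atoms of $\mathcal A_l$. Expanding in these powers, we obtain
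$$\int_JT_l'\,dk\sim\sqrt{\frac{24}{\pi^3l}}\int_J\frac{T_c}{2-T_c}\,d\mu .$$

## V. CONCLUSION

Inside a pass band of the majority stubs, a Cantor waveguide has two very different decay laws. At almost every fixed energy the transmission is a stretched exponential in the length, with the fractal dimension $\ln2/\ln3$ as exponent. The current through a fixed energy window decays only as $(\ln N)^{-1/2}$, more slowly than any power of the length. It flows through a set of almost perfectly transparent states whose measure is given by (10).

The stubs entered the proofs only through analyticity, mirror symmetry, causality and $r_0\not\equiv0$. Both theorems therefore also hold for the dielectric multilayers of Ref. [2], at a fixed index of refraction and in the rescaled wave number used there. Of the two flows seen numerically in that work, total reflection is the one that occurs almost everywhere.

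We have not treated windows that contain a band edge or an antiresonance of a single stub, and we have not estimated the corrections to (10).
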